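\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\HG}{\mathbb{H}_G}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oo}{\otimes}
\newcommand{\hoo}{\mathbin{\hat\otimes}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Vtop}{V_{\mathrm{top}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\GB}{\operatorname{GB}}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\GBR}{\operatorname{GBR}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\form}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{maintheorem}[equation]{Main Theorem}
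\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}
\title[Graded Brauer groups and spinors]
{Graded Brauer groups, spinors and real varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Karoubi and Weibel comparing
the Brauer--Wall and Witt groups of a real variety with their
topological analogues. One clause of that theorem, the splitting of
the Witt group sequence, is false. We determine when it holds, and
give a quartic surface for which it fails.
\end{abstract}
\maketitle

Let $V$ be a smooth variety over $\R$, and $\Vtop$ the space of
complex points of $V\oo_\R\C$, with complex conjugation. Replacing
algebraic vector bundles by Real vector bundles turns the Brauer--Wall
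group $\GB(V)$ and the Witt group $W(V)$ into groups $\GBR(\Vtop)$ and
$WR(\Vtop)$, introduced in \cite{KW} and \cite{KSW}. The main theorem
of Karoubi and Weibel \cite{KW} describes the two comparison maps
$\tau$. The purpose of this paper is to give a short proof of it, in
the following form.

\begin{maintheorem}\label{thm:main}
1) For a smooth curve $V$ over $\R$ or $\C$, the map
$\tau:\GB(V)\to\GBR(\Vtop)$ is bijective.

\smallskip\noindent
2) For a smooth projective variety $V$ over $\R$ or $\C$, we have a
split exact sequence
\[
0\to(\bQ/\Z)^\rho\to\GB(V)\xrightarrow{\tau}\GBR(\Vtop)\to0.
\]
Here $\tau$ is bijective exactly when $h^{0,2}(V)=0$.

\smallskip\noindent
3) For a smooth projective surface $V$ over $\R$ with
$V(\R)=\emptyset$, the Clifford algebra map $WR(\Vtop)\to\GBR(\Vtop)$
is injective, and we have an exact sequence
\[
0\to(\Z/2)^\rho\to W(V)\xrightarrow{\tau}WR(\Vtop)\to0.
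\]
Here $\tau$ is bijective exactly when $p_g(V)=h^{0,2}(V)=0$.
\end{maintheorem}

The integer $\rho$ is the rank of the finitely generated group
\[
T=\operatorname{coker}\bigl(c_1:\Pic(V)\to\HG^2(\Vtop,\Z(1))\bigr).
\]
Our statement differs from the one in \cite{KW} by one word. The
sequence in Part~3 is said there to be \emph{split}, and this is
repeated in the introduction of \cite{KW2}. We do not prove that
clause, because it is false. The correct statement is as follows.

\begin{theorem}\label{thm:split}
The sequence in Part~3 splits if and only if the subgroup
$(\bQ/\Z)^\rho$ of $\Br(V)$ contains no nonzero symbol $(-1,a)$ with
$a\in H^1_\et(V,\Z/2)$. In particular, it splits if $V$ is defined
over $\C$ or if $p_g(V)=0$. It does not split for a very general real
quartic surface in $\bP^3$ without real points.
\end{theorem}

Two observations shorten the proof. The first is that the topological
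groups need not be computed. It is enough to \emph{embed} them in
cohomology groups onto which the algebraic groups already map. This
removes the equivariant Brown theorem, the calculations of Donovan and
Karoubi, and the realization of classes as $w_2$, all of which are
used in \cite{KW}. The second is that the embedding of $WR$ can be
seen directly: a form with trivial Clifford class is Witt equivalent
to one of rank~6, and the vectors killing a nowhere vanishing
half-spinor then form a Lagrangian. This replaces the Stiefel--Whitney
classes and the Atiyah--Hirzebruch spectral sequences of \cite{KW},
and it works up to dimension~6 rather than~4. Real and complex
varieties are treated together, and the curve case needs no
calculation.

Several of the steps have precedents. The filtration of $\GB$ is due
to Wall \cite{Wall}, Bass and Small \cite{Small}. Computing Brauer
groups by the Kummer sequence goes back to Grothendieck \cite{Dix},
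and the structure of $\Br(V)$ over $\R$ was found by Krasnov
\cite{Krasnov}. The Hodge theory in Lemma \ref{Hodge} is that of
\cite[\S6]{KW}, where it is credited to Krasnov and Wittenberg.
Lemma \ref{pure} is the classical purity of half-spinors in
dimension~6 \cite{Chevalley}. The closest precedent for our use of it
is Auel's criterion \cite{Auel} for a form of rank~6 on a scheme to be
metabolic. Proposition \ref{J(V)} is due to Fern\'andez-Carmena
\cite{FC} and Sujatha \cite{Sujatha}; we include a proof. Zibrowius
\cite{Zib} had earlier compared $W$ with topological $K$-theory for
complex surfaces. The algebraic half of our counterexample is
Colliot-Th\'el\`ene's Noether--Lefschetz argument \cite{CT}.

Section \ref{sec:graded} reduces graded Brauer groups to ungraded
ones, and Section \ref{sec:Br} proves Parts~1 and~2. The spinor
argument is in Section \ref{sec:WR}, and Part~3 is proved in Section
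\ref{sec:W}. Section \ref{sec:split} contains the proof of Theorem
\ref{thm:split}. No result of \cite{KW} is used. The substantial
results we quote are the theorems of Cox and Gabber, Hodge theory,
and, for Part~3, the three general theorems on quadratic forms stated
in Section \ref{sec:W}.

\smallskip
{\it Notation:}
$V$ is a connected smooth quasi-projective $\R$-scheme, with function
field $F$. This includes all smooth curves, and complex varieties are
viewed as $\R$-schemes. We put $V_\C=V\oo_\R\C$ and
$G=\{1,\sigma\}$. The letter $X$ denotes a manifold or a finite CW
complex with a $G$-action such that $X/G$ is connected; except in
Sections \ref{sec:graded} and \ref{sec:WR}, it is $\Vtop$. We write
$\HG^*(X,-)$ for the cohomology of equivariant sheaves, which is Borel
cohomology when the coefficients are a $G$-module such as
$\Z(1)=2\pi i\Z$. The $n$-torsion of a group $M$ is ${}_nM$.

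\section{Graded Azumaya algebras}\label{sec:graded}

In this section we treat $V$ and $X$ at once. Let $(S,\cO)$ be one of
two ringed topoi: the \'etale topos of $V$, or the topos of
$G$-sheaves on $X$, where $\cO$ is the sheaf of continuous complex
functions and $\sigma(f)=\overline{f\circ\sigma}$. A \emph{bundle} is
a locally free $\cO$-module of finite rank; on $X$, this is a Real
vector bundle in Atiyah's sense. If open sets $U$ cover $X$, then the
maps $G\times U\to X$ form a covering, so locally we may forget the
involution. In both topoi, units locally have $n$th roots and Azumaya
algebras are locally matrix algebras.

An \'etale map $U\to V$ gives an equivariant local homeomorphism to
$\Vtop$. This defines a morphism of ringed topoi, and $\tau$ always
denotes the pullback along it. It commutes with all the constructions
below. Cox's theorem \cite{Cox} says that
\begin{equation}\label{eq:Cox}
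\tau:H^i_\et(V,\mu_n)\xrightarrow{\ \cong\ }\HG^i(\Vtop,\mu_n)
\qquad\text{for all $i$ and $n$.}
\end{equation}

\begin{defn}
A bundle of $\Z/2$-graded algebras $A\ne0$ is \emph{graded Azumaya} if
the canonical map $A\hoo A^\op\to\End(A)$ is an isomorphism; the
tensor product and the opposite algebra follow the Koszul sign rule.
The group $\GB(S)$ consists of these algebras under $\hoo$, modulo the
algebras $\End(P)$ of nonzero graded bundles $P$. The group $\Br(S)$
is defined likewise without gradings.

A \emph{form} is a bundle $E$ with a nondegenerate symmetric bilinear
form $q$. The group $W(S)$ is the Grothendieck group of forms, modulo
those having a Lagrangian, that is, a subbundle $N=N^\perp$. When
$S=X$, the three groups are called $\GBR(X)$, $\BR(X)$ and $WR(X)$.
\end{defn}

On $X$, a Lagrangian $N$ has a Real complement $M$, obtained from an
invariant Hermitian metric. Define $f:M\to N$ by $q(fm,m')=q(m,m')$.
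Then $\{m-\frac12fm\}$ is a complementary Lagrangian, so the form is
hyperbolic. Hence our $WR(X)$ is the group of \cite{KSW,KW}. Every
element of $W(S)$ is the class of a form, since $-[E,q]=[E,-q]$. The
Clifford algebra, with $v^2=q(v,v)$, gives a homomorphism
$C:W(S)\to\GB(S)$: the Clifford algebra of the hyperbolic form on
$N\oplus N^*$ is $\End(\wedge^*N)$, and non-split Lagrangians on $V$
are covered by \cite{KO}.

The boundary maps of $1\to\cO^\times\to GL_n\to PGL_n\to1$ define a
natural injective homomorphism
\begin{equation}\label{eq:delta}
\delta:\Br(S)\hookrightarrow H^2(S,\cO^\times)_\tors,
\end{equation}
and $\delta(A)=0$ if and only if $A\cong\End(P)$ for a bundle $P$.
This is formal; see \cite[I, \S\S1--2]{Dix} or \cite[V.4]{Giraud}.

Over an algebraically closed field, a graded Azumaya algebra is either
$\End(P)$ or $\End(P)\hoo C\form1$; see \cite{Wall}. We call $A$
\emph{even} or \emph{odd} according to the type of its geometric
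fibers. The rank is a square in the first case and twice a square in
the second, so parity is a well defined homomorphism $\GB(S)\to\Z/2$.
It is onto, as $C\form1$ is odd. Let $\GB^+(S)$ be its kernel.

If $A$ is even, the underlying ungraded algebra $|A|$ is Azumaya. Let
$\gamma$ be its automorphism acting on $A_i$ by $(-1)^i$. By the
Skolem--Noether theorem,
\[
L_A=\{z\in A:\ za=\gamma(a)z\text{ for all }a\}
\]
is a line bundle, locally generated by a unit $z$. Taking $a=z$ shows
that $z$ has degree~0, and $z^2$ is central because $\gamma^2=1$. Thus
multiplication makes $L_A$ a form of rank~1. Such forms are classified
by $H^1(S,\Z/2)$, and we write $d(A)$ for the class of $L_A$.

\begin{proposition}\label{filt}
\begin{enumerate}
\item[(a)] There is an exact sequence
\[
0\to\Br(S)\to\GB^+(S)\xrightarrow{d}H^1(S,\Z/2)\to0.
\]
\item[(b)] If $[A]=0$ in $\GB(S)$, then $A\cong\End(P)$ for a graded
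bundle $P$.
\item[(c)] The map $C:W(S)\to\GB(S)/\Br(S)$ is onto. Its kernel
$J(S)$ satisfies $C(J(S))\subseteq{}_2\!\Br(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $z$ and $z'$ generate $L_A$ and $L_B$, then $z\oo z'$ generates
$L_{A\hoo B}$ and has square $z^2z'^2$. For $A=\End(P)$ we can take
$z$ to be the grading involution of $P$. So $d$ is a homomorphism on
$\GB^+(S)$. It vanishes on algebras concentrated in degree~0, where we
can take $z=1$. Two such algebras which are equivalent as graded
algebras are Brauer equivalent, as one sees by forgetting gradings.
Thus $\Br(S)$ injects into $\ker d$.

If $d(A)=0$, then $L_A$ has a global section $z$ with $z^2=1$. Let $P$
be the bundle $A$, graded by the eigenspaces of left multiplication by
$z$. On $P$, left multiplication by $A_i$ has degree $i$, and all
right multiplications have degree~0. Hence
$A\hoo|A|^\op\cong\End(P)$ as graded algebras, and
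\begin{equation}\label{eq:forget}
[A]=[\,|A|\,]\qquad\text{when $A$ is even and $d(A)=0$.}
\end{equation}
If moreover $[A]=0$, then $|A|$ is the endomorphism algebra of a
bundle, and the eigenspaces of $z$ grade that bundle. This proves (b).

For the Clifford algebra of a form of even rank, $z$ is the product of
the vectors in a local orthogonal basis, so $d\circ C$ is the signed
discriminant. In particular, $d\,C(\form1\perp-L)=[L]$ for every form
$L$ of rank~1. This completes (a), and since $C\form1$ is odd it also
gives the surjectivity in (c). Finally, reversing products of vectors
gives $|C(E)|\cong|C(E)|^\op$, so \eqref{eq:forget} shows that
$2\,[C(E)]=0$ when $[E]\in J(S)$.
\end{proof}

Parity, Proposition \ref{filt}(a) and \eqref{eq:Cox} now give:

\begin{corollary}\label{quot}
$\tau:\GB(V)/\Br(V)\to\GBR(\Vtop)/\BR(\Vtop)$ is an isomorphism.
\end{corollary}

\section{$\Br(V)$ versus $\BR(X)$}\label{sec:Br}

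In this section $X=\Vtop$, and we prove Parts~1 and~2. We use Gabber's
theorem that \eqref{eq:delta} is bijective for a quasi-projective
scheme over a field; see \cite[Ch.\,4]{CTS} for de~Jong's proof.

\begin{theorem}\label{Br}
The maps $\Br(V)\to\BR(X)$ and $\GB(V)\to\GBR(X)$ are split
surjections with the same kernel
$D\cong T\oo\bQ/\Z\cong(\bQ/\Z)^\rho$.
\end{theorem}

\begin{proof}
The sheaf $\cO$ of continuous functions on $X$ is fine and uniquely
divisible, so it has no higher equivariant cohomology. The exponential
sequence therefore gives
\begin{equation}\label{eq:exp}
\HG^i(X,\cO^\times)\cong\HG^{i+1}(X,\Z(1)),\qquad i\ge1.
\end{equation}
For $i=1$, this identifies $\tau$ on $\Pic(V)$ with $c_1$. Take the
Kummer sequences of $V$ and $X$, and pass to the limit over $n$. Using
Gabber's theorem, we get a diagram with exact rows:
\[
\xymatrix@R=1.6em@C=0.9em{
0\ar[r]&\Pic(V)\oo\bQ/\Z\ar[r]\ar[d]^{c_1}&
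\varinjlim H^2_\et(V,\mu_n)\ar[r]\ar[d]^{\cong}&
\Br(V)\ar[r]\ar[d]&0\\
0\ar[r]&\HG^2(X,\Z(1))\oo\bQ/\Z\ar[r]&
\varinjlim\HG^2(X,\mu_n)\ar[r]&
\HG^2(X,\cO^\times)_\tors\ar[r]&0.
}
\]
The middle map is bijective by \eqref{eq:Cox}. Hence the right map is
onto, with kernel $T\oo\bQ/\Z$. It factors as $\Br(V)\to\BR(X)$
followed by the injection \eqref{eq:delta}. So $\Br(V)\to\BR(X)$ is
also onto, with the same kernel. Corollary \ref{quot} carries this
over to the graded groups. Both surjections split because $D$ is
divisible.
\end{proof}

\begin{proof}[Proof of Part 1]
We have $\Br(V)\subseteq\Br(F)$ because $V$ is regular, and
$\Br(F(\sqrt{-1}))=0$ by Tsen's theorem. So the divisible group $D$ is
killed by~2, and is zero.
\end{proof}

Part~2 follows from Theorem \ref{Br} and the next lemma, which also
gives the second description of $\rho$ in \cite{KW}.

\begin{lemma}\label{Hodge}
If $V$ is projective, then $\rho$ is the rank of the image of
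$\HG^2(X,\Z(1))$ in $H^2(X,\cO_\an)^G=H^2(V,\cO_V)$, and this image
spans $H^2(V,\cO_V)$ over $\R$. Hence $\rho=0$ if and only if
$h^{0,2}(V)=0$.
\end{lemma}

\begin{proof}
By GAGA, the holomorphic exponential sequence gives an exact sequence
of $G$-modules
\[
\Pic(V_\C)\to H^2(X,\Z(1))\to H^2(X,\cO_\an).
\]
It stays exact when we tensor with $\bQ$ and take invariants. The
middle term becomes $\HG^2(X,\Z(1))\oo\bQ$. The first term becomes a
quotient of $\Pic(V)\oo\bQ$, since $L\oo\sigma^*L$ descends to $V$ for
every line bundle $L$ on $V_\C$. Thus $T\oo\bQ$ embeds in
$H^2(V,\cO_V)$, which is the first assertion. By the Hodge
decomposition, $H^2(X,\R(1))\to H^2(X,\cO_\an)=H^{0,2}$ is onto, since
$x-\bar x$ maps to $x$ for $x\in H^{0,2}$. It remains onto on
invariants, which is the second assertion.
\end{proof}

\section{$WR$ for free actions}\label{sec:WR}

In this section we prove the embedding in Part~3, for a larger class
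of spaces. The proof comes after a lemma of linear algebra.

\begin{theorem}\label{embed}
If $X$ is a finite free $G$-CW complex of dimension at most~6, then
$C:WR(X)\to\GBR(X)$ is injective.
\end{theorem}

\begin{lemma}\label{pure}
Let $E$ be a nondegenerate quadratic space of dimension~6 over $\C$,
and suppose that $C(E)=\End(P)$ with $P=P_0\oplus P_1$. Then
$\dim P_0=4$, and for every nonzero homogeneous $s\in P$ the subspace
$N(s)=\{v\in E:vs=0\}$ is a Lagrangian.
\end{lemma}

\begin{proof}
As $v(vs)=q(v,v)s$, the space $N(s)$ is totally isotropic. So it
suffices to find three independent vectors in it. Write
$E=U\oplus U^*$. Up to a shift of the grading, $P$ is $\wedge^*U$,
with $U$ acting by exterior product and $U^*$ by contraction; thus
$\dim P_0=4$. For anisotropic $w\in E$ we have $N(ws)=wN(s)w^{-1}$, so
we may assume that $s\in\wedge^0U\oplus\wedge^2U$. Since $\dim U=3$,
there is a basis $u_1,u_2,u_3$ of $U$, with dual basis
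$\xi_1,\xi_2,\xi_3$, such that $s=a+b\,u_1\wedge u_2$ with
$(a,b)\ne(0,0)$. Then $N(s)$ contains the independent vectors
\[
a\xi_1-bu_2,\qquad a\xi_2+bu_1,\qquad \xi_3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Since the action is free, an equivariant fiber bundle on $X$ descends
to a bundle on $X/G$ with the same fiber. If the fiber is homotopy
equivalent to $S^m$ with $m\ge6$, we can construct a section cell by
cell. So such a bundle has an equivariant section.

Let $(E,q)$ be a form with $[C(E)]=0$. Its rank $r$ is even. The
vectors with $q(v,v)=1$ form an equivariant bundle whose fiber, a
complex affine quadric, is homotopy equivalent to $S^{r-1}$. The same
holds for $q(v,v)=-1$. So if $r\ge8$, we can split off $\form1$ and
then $\form{-1}$, lowering the rank by~2 without changing the Witt
class. If $r<6$, we add copies of $\form{1,-1}$. Thus we may assume
that $r=6$.

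By Proposition \ref{filt}(b), $C(E)=\End(P)$ for a graded Real bundle
$P$. The complement of the zero section in $P_0$ has fiber
$\C^4-\{0\}\simeq S^7$, so $P_0$ has a nowhere vanishing equivariant
section $s$. By Lemma \ref{pure}, the map of Real bundles $E\to P_1$,
$v\mapsto vs$, has constant rank~3, and its kernel is a Lagrangian.
Hence $[E]=0$.
\end{proof}

\section{$W$ and $WR$ for surfaces with no $\R$-points}\label{sec:W}

In this section $V$ is a projective surface with $V(\R)=\emptyset$,
and $X=\Vtop$. For a field $K$, let $IK$ be the ideal of even rank
forms in $W(K)$. The kernel of the signed discriminant on $IK$ is
$I^2K$. We use three general theorems.
\begin{itemize}
\item \emph{Purity} \cite{BW}. On a regular integral separated
noetherian $\Z[\frac12]$-scheme of dimension at most~3, the Witt group
injects into that of the function field. Its image is the intersection
of the kernels of the second residue maps $\partial_x$ at the points
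$x$ of codimension~1.
\item \emph{Merkurjev's theorem} \cite{Mer}. In characteristic
$\ne2$, the Clifford invariant is an isomorphism
$I^2K/I^3K\cong{}_2\!\Br(K)$.
\item \emph{Pfister's theorem} \cite[Ch.\,XI]{Lam}. If $K$ has
transcendence degree $n$ over $\R$, every $n$-fold Pfister form
represents every nonzero sum of squares in $K$.
\end{itemize}
If $K$ is the function field of an $n$-dimensional real variety with
no real points, then $K$ is not formally real, by the Artin--Lang
theorem. So every element of $K$ is a sum of squares. By Pfister's
theorem, all $(n+1)$-fold Pfister forms are isotropic, hence
hyperbolic. Therefore
\begin{equation}\label{eq:I3}
I^3F=0,\qquad I^2k(x)=0\quad\text{for $x\in V$ of codimension~1.}
\end{equation}

\begin{proposition}\label{J(V)}
$C:J(V)\to{}_2\!\Br(V)$ is an isomorphism.
\end{proposition}

\begin{proof}
The groups $W(V)$, $H^1_\et(V,\Z/2)$ and $\Br(V)$ inject into the
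corresponding groups of $F$. So $J(V)=W(V)\cap I^2F$. By Merkurjev's
theorem and \eqref{eq:I3}, $C:I^2F\to{}_2\!\Br(F)$ is bijective. It
remains to show that if $w\in I^2F$ has $C(w)\in\Br(V)$, then
$w\in W(V)$.

Fix $x$ of codimension~1. For every $w\in I^2F$, the form
$\partial_xw$ has even rank, and its signed discriminant is the
residue of $C(w)$ in $k(x)^\times/k(x)^{\times2}$. Indeed, $I^2F$ is
generated by the forms $\form{1,-u}\oo\form{1,-f}$ with $u$ a unit at
$x$, and for these both sides are $\bar u^{\,v_x(f)}$. If
$C(w)\in\Br(V)$, this residue is trivial, so
$\partial_xw\in I^2k(x)=0$. By purity, $w\in W(V)$.
\end{proof}

\begin{proof}[Proof of Part 3]
The quotient $X/G$ is a closed smooth 4-manifold, so Theorem
\ref{embed} shows that $WR(X)$ embeds in $\GBR(X)$. By Proposition
\ref{filt}(c) and Corollary \ref{quot}, $\tau$ induces an isomorphism
$W(V)/J(V)\cong WR(X)/J(X)$, and we have a commutative square
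\[
\xymatrix@R=1.6em{
J(V)\ar[r]^-{\cong}\ar[d]_{\tau}&{}_2\!\Br(V)\ar[d]^{\tau}\\
J(X)\,\ar@{^{(}->}[r]&{}_2\!\BR(X).
}
\]
By Theorem \ref{Br}, the right map is onto with kernel
${}_2D\cong(\Z/2)^\rho$. Since the bottom map is injective, the left
map is also onto, with kernel isomorphic to ${}_2D$. Hence the same is
true of $W(V)\to WR(X)$. The last assertion follows from Lemma
\ref{Hodge}.
\end{proof}

\section{The splitting}\label{sec:split}

In this section we prove Theorem \ref{thm:split}, keeping the
hypotheses of Section \ref{sec:W}. For $a\in H^1_\et(V,\Z/2)$, the
symbol $(-1,a)$ is the image in $\Br(V)$ of the cup product of $-1$
and $a$. Over $F$ it is the usual quaternion class.

\begin{proposition}\label{criterion}
The surjection $W(V)\to WR(X)$ splits if and only if $D$ contains no
nonzero symbol $(-1,a)$.
\end{proposition}

\begin{proof}
The kernel $H$ is killed by~2. If it is a summand, then
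$H\cap2W(V)=0$. Conversely, if $H\cap2W(V)=0$, then $H\to W(V)/2$ is
an injection of $\Z/2$-vector spaces, so it has a retraction and $H$
is a summand. Since $C$ identifies $H\subseteq J(V)$ with ${}_2D$, it
suffices to show that $C(J(V)\cap2W(V))$ is the set of symbols
$(-1,a)$.

If $-1$ is a square in $F$, both sets are zero. Suppose that it is
not. If $w\in W(V)$ has odd rank, then $2w$ has signed discriminant
$-1$, so $2w\notin J(V)$. If $w$ has even rank and signed discriminant
$a$, then $w\equiv\form{1,-a}$ modulo $I^2F$. As $I^3F=0$, we get
$2w=\form{1,1}\oo\form{1,-a}$ in $W(F)$. Thus $2w\in J(V)$ and
$C(2w)=(-1,a)$. Every $a$ occurs, by Proposition \ref{filt}.
\end{proof}

The criterion is satisfied over $\C$, where the symbols vanish, and
when $p_g=0$, where $D=0$. The following example completes the proof
of Theorem \ref{thm:split}.

\begin{example}\label{quartic}
Let $V\subset\bP^3_\R$ be a smooth quartic with no real points, such
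that $\Pic(V_\C)$ is generated by $\cO(1)$. Such quartics exist. The
first two conditions hold for all real forms near
$x_0^4+x_1^4+x_2^4+x_3^4$. By the Noether--Lefschetz theorem, the
third holds outside a countable union of proper Zariski closed subsets
of the space of forms, and such a union contains no nonempty open set
of real forms.

In the Hochschild--Serre exact sequence
\[
\Pic(V)\to\Pic(V_\C)^G\to\Br(\R)\to\Br(V),
\]
the first map is onto. Hence $(-1,-1)\ne0$ in $\Br(V)$.

On the other hand, $X$ is simply connected by the Lefschetz hyperplane
theorem, and $\sigma$ preserves its orientation because its complex
dimension is even. So $Y=X/G$ is a closed oriented 4-manifold with
fundamental group $G$. By Poincar\'e duality,
\[
\HG^3(X,\Z(1))=H^3(Y,\Z(1))\cong H_1(Y,\Z(1))=H_1(G,\Z(1))=0.
\]
Now \eqref{eq:delta} and \eqref{eq:exp} give $\BR(X)=0$. Thus
$D=\Br(V)$ contains the nonzero symbol $(-1,-1)$, and the sequence in
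Part~3 does not split.

In fact, $W(V)$ is not even abstractly isomorphic to
$(\Z/2)^\rho\oplus WR(X)$. Since $H^1(Y,\Z/2)=\Z/2$, Proposition
\ref{filt} and Theorem \ref{embed} show that $WR(X)$ has order~4. But
$\form1$ has order~8 in $W(V)$, because $C(4\form1)=(-1,-1)$ is
nonzero and $I^3F=0$.
\end{example}

\begin{thebibliography}{KSW}

\bibitem[Au]{Auel} A. Auel,
{\it Vector bundles of rank four and $A_3=D_3$}, arXiv:1107.2466.

\bibitem[BW]{BW} P. Balmer and C. Walter,
{\it A Gersten--Witt spectral sequence for regular schemes},
Ann. Sci. \'Ecole Norm. Sup. (4) 35 (2002), 127--152.

\bibitem[Ch]{Chevalley} C. Chevalley,
{\it The algebraic theory of spinors}, Columbia Univ. Press, 1954.

\bibitem[CT]{CT} J.-L. Colliot-Th\'el\`ene,
{\it The Noether--Lefschetz theorem and sums of 4 squares in the
rational function field $\R(x,y)$},
Compositio Math. 86 (1993), 235--243.

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and A. Skorobogatov,
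{\it The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[Cox]{Cox} D. Cox,
{\it The \'etale homotopy type of varieties over $\R$},
Proc. Amer. Math. Soc. 76 (1979), 17--22.

\bibitem[FC]{FC} F. Fern\'andez-Carmena,
{\it The Witt group of a smooth complex surface},
Math. Ann. 277 (1987), 469--481.

\bibitem[Gi]{Giraud} J. Giraud,
{\it Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem[Gr]{Dix} A. Grothendieck,
{\it Le groupe de Brauer I, II, III}, in Dix expos\'es sur la
cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[KSW]{KSW} M. Karoubi, M. Schlichting and C. Weibel,
{\it The Witt group of real algebraic varieties}, arXiv:1506.03862.

\bibitem[KW]{KW} M. Karoubi and C. Weibel,
{\it The Real graded Brauer group}, arXiv:1901.04393.

\bibitem[KW2]{KW2} M. Karoubi and C. Weibel,
{\it The Witt group of real surfaces}, arXiv:1909.01514.

\bibitem[KO]{KO} M.-A. Knus and M. Ojanguren,
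{\it The Clifford algebra of a metabolic space},
Arch. Math. 56 (1991), 440--445.

\bibitem[Kr]{Krasnov} V. A. Krasnov,
{\it The cohomological Brauer group of a real algebraic variety},
Izv. Math. 60 (1996), 933--962.

\bibitem[Lam]{Lam} T. Y. Lam,
{\it Introduction to quadratic forms over fields},
Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem[Me]{Mer} A. Merkurjev,
{\it On the norm residue symbol of degree 2},
Dokl. Akad. Nauk SSSR 261 (1981), 542--547.

\bibitem[Sm]{Small} C. Small,
{\it The Brauer--Wall group of a commutative ring},
Trans. Amer. Math. Soc. 156 (1971), 455--491.

\bibitem[Su]{Sujatha} R. Sujatha,
{\it Witt groups of real projective surfaces},
Math. Ann. 288 (1990), 89--101.

\bibitem[Wa]{Wall} C. T. C. Wall,
{\it Graded Brauer groups},
J. Reine Angew. Math. 213 (1964), 187--199.

\bibitem[Zi]{Zib} M. Zibrowius,
{\it Witt groups of curves and surfaces}, arXiv:1110.1879.

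\end{thebibliography}
\end{document}
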